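\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\mean}{\mathfrak{m}}
\newcommand{\degB}{\mathrm{deg}_{B}}
\newcommand{\I}{\mathopen{]}0,1\mathclose{]}}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}\ }

\begin{document}

\title{\bf\Large A necessary and sufficient condition for the continuation theorem for cyclic feedback type systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the continuation theorem of Feltrin and Zanolin for the $T$-periodic problem $x'=g(x,y)$, $y'=\vartheta h(t,x,y)$, without their structural assumption on $g$. For smooth systems of feedback type we prove that the theorem is valid if and only if the system with $\vartheta=0$ has no nonconstant $T$-periodic solution. When such solutions are allowed, a version for translation invariant domains holds for every $g$ exactly when $y$ is scalar. We also remove the range condition from the underlying abstract theorem, and we compute the coincidence degree for time-dependent monotone cyclic feedback systems.
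\end{abstract}

\section{Introduction}\label{s1}

Our purpose is to determine when Mawhin's continuation theorem \cite{Ma69} remains true if the homotopy parameter multiplies only some of the equations. We deal with the $T$-periodic problem for
\begin{equation*}
\begin{cases}
\,x'=g(x,y)\\
\,y'=\vartheta h(t,x,y),
\end{cases}
\tag{$\mathscr{C}_\vartheta$}
\end{equation*}
where $z=(x,y)\in\R^d\times\R^m$, $g$ is continuous, and $h$ is a $T$-periodic $L^1$-Carath\'eodory function.

The motivation comes from cyclic feedback systems \cite{MPS}. There $x=(x_1,\ldots,x_{n-1})$ and $y=x_n$, and the evolution of $x_i$ is governed by $x_i$, by $x_{i+1}$ and, in nearest neighbor models, by $x_{i-1}$. The $\phi$-Laplacian equation $(\phi(u'))'=\vartheta f(t,u,u')$ studied by Man\'asevich and Mawhin \cite{MM} corresponds to $g(x,y)=\phi^{-1}(y)$.

Let $X$ be the space of continuous $T$-periodic functions with values in $\R^{d+m}$. We write $(\mathscr{C}_1)$ as $Lz=Mz$, with $Lz=z'$, and set
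\[
h^{\#}(z):=\frac1T\int_0^T h(t,z)\,dt,\qquad \hat g:=(g,h^{\#}).
\]
A pair $(h,\Omega)$, with $\Omega\subseteq X$ open and bounded, is called \textit{admissible} if $\partial\Omega$ contains no zero of $\hat g$ and no solution of $(\mathscr{C}_\vartheta)$ with $\vartheta\in\I$. Feltrin and Zanolin proved the following result \cite[Section~3]{FZ}.

\begin{theorem}\label{thFZ}
Suppose that $x'=g(x,y)$ has the form $x_i'=g_i(x_{i+1})$, $i=1,\ldots,n-1$, with $x_i\in\R^m$. Then, for every admissible pair,
\begin{equation}\label{formula}
D_L(L-M,\Omega)=(-1)^{d+m}\,\degB(\hat g,\Omega\cap\R^{d+m},0).
\end{equation}
In particular, if the Brouwer degree is nonzero, $(\mathscr{C}_1)$ has a solution in $\Omega$.
\end{theorem}

Here $g_i$ may depend neither on $x_i$ nor on the preceding variables. Benevieri and Feltrin \cite{BF} have recently treated the chain $x_i'=g_i(t,x_{i+1})$ by means of the abstract theorem of \cite{FZ}, and Mawhin and Novoa \cite{MN1,MN2} have obtained local results for small values of the parameter. For general $g$, Spadini \cite{Sp} and Calamai and Spadini \cite{CS} showed that a nonzero degree of $\hat g$ produces a global branch of periodic solutions. This does not give Theorem~\ref{thFZ} for general $g$, since admissibility does not prevent the branch from reaching $\partial\Omega$ at a nonconstant solution of $(\mathscr{C}_0)$.

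We call the $T$-periodic solutions of $(\mathscr{C}_0)$ \textit{frozen solutions}, and we denote their set by $\Sigma$. We say that $g$ is of \textit{feedback type} if $x'=g(x,y)$ reads
\begin{equation}\label{fb}
x_i'=g_i(x_1,\ldots,x_{i+1}),\quad i=1,\ldots,n-1,
\end{equation}
where $n\ge2$, $x_i\in\R^m$, the $g_i$ are of class $\C^\infty$, and each $g_i(x_1,\ldots,x_i,\cdot)$ is a diffeomorphism of $\R^m$. Our main result shows that, in this class, a single nonconstant frozen solution always destroys the continuation theorem.

\begin{theorem}\label{main}
Given $g$ and $T$, consider the following statements.
\begin{itemize}
\item[$(F)$] Every frozen solution is constant.
\item[$(D)$] Formula \eqref{formula} holds for every admissible pair.
\item[$(E)$] For every admissible pair with $\degB(\hat g,\Omega\cap\R^{d+m},0)\neq0$, system $(\mathscr{C}_1)$ has a solution in $\Omega$.
\end{itemize}
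For every continuous $g$ we have $(F)\Rightarrow(D)\Rightarrow(E)$. If $g$ is of feedback type, the three statements are equivalent.
\end{theorem}

The sufficiency of $(F)$ is the easy half. It rests on the theorem of Capietto, Mawhin and Zanolin \cite{CMZ}, and $(F)\Rightarrow(E)$ is essentially contained in \cite{CS,Sp}. The main point is $(E)\Rightarrow(F)$, for which we assume no nondegeneracy of the frozen solution or of the equilibria. It is known from Kamenskii, Makarenkov and Nistri \cite{KMN} and Makarenkov \cite{Mak} that cycles on the boundary can change the degree of a periodically perturbed autonomous system. In our problem only the last equation can be chosen, and one has to control the solutions for all $\vartheta\in\I$ and exclude them for $\vartheta=1$.

The paper is organized as follows. In Section~\ref{s2} we extend the abstract theorem of \cite{FZ} to triangular systems and remove its range condition. Section~\ref{s3} contains the sufficient conditions for \eqref{formula}. In particular, for translation invariant domains and a compact limit problem, the formula holds for every $g$ if and only if $m=1$. Section~\ref{s4} is devoted to the necessity of $(F)$. In Section~\ref{s5} we let $g$ depend on time, and in Section~\ref{s6} we discuss the hypotheses. Two known results are recalled in an appendix.

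\medskip

We end with some notation. The Brouwer degree is denoted by $\degB$ and the coincidence degree by $D_L$. As in \cite{FZ}, they are used on arbitrary open sets in which the solution set is compact. We write $\C^k_T$ for the $T$-periodic functions of class $\C^k$, $\mean[f]$ for the mean value of $f$, and $D=d/dt$. Constant functions are identified with their values, and solutions are always understood to be $T$-periodic.

\section{Coincidence degree theory in product spaces}\label{s2}

For $i=1,\ldots,n$, let $L_i\colon\mathrm{dom}\,L_i\subseteq X_i\to Z_i$ be a linear Fredholm map of index zero between real normed spaces. Let $P_i$ and $Q_i$ be continuous projections with $\mathrm{Im}\,P_i=\ker L_i$ and $\ker Q_i=\mathrm{Im}\,L_i$, let $K_i\colon\mathrm{Im}\,L_i\to\ker P_i$ be the right inverse of $L_i$, and let $J_i\colon\mathrm{Im}\,Q_i\to\ker L_i$ be an isomorphism. We drop the index for the products of these objects. If $\Omega$ is open in $\prod_iX_i$ and $M$ is $L$-completely continuous on $\Omega$, then $D_L(L-M,\Omega)$ is the Leray--Schauder degree of $I-P-JQM-K(I-Q)M$.

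For $\vartheta\in[0,1]$ we set
\[
M^\vartheta:=(M_1,\ldots,M_{n-1},\vartheta M_n+(1-\vartheta)Q_nM_n),\qquad
\mathcal S_\vartheta:=\{u\in\Omega\colon Lu=M^\vartheta u\}.
\]
For $\vartheta>0$ the last equation is equivalent to $L_nu_n=\vartheta M_nu$. For $\vartheta=0$ it means that $L_nu_n=0$ and $Q_nM_nu=0$. We shall use the hypothesis
\begin{itemize}
\item[$(c)$] the sets $\mathcal S_\vartheta$, $\vartheta\in\I$, lie in a common compact subset of $\Omega$.
\end{itemize}
Homotopy invariance gives at once the following fact, which is also the first step in \cite{FZ}.

\begin{lemma}\label{limit}
If $(c)$ holds and $\mathcal S_0$ is compact, then $D_L(L-M,\Omega)=D_L(L-M^0,\Omega)$.
\end{lemma}

Suppose now that $M_i=M_i(u_{i+1},\ldots,u_n)$ for $i<n$. Then the map
\[
\Theta(u):=u-K(I-Q)M^0u,\quad u\in\Omega,
\]
is injective, because $\Theta(u)=v$ is solved recursively by
\begin{equation}\label{rec}
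u_n=v_n,\qquad u_i=v_i+K_i(I-Q_i)M_i(u_{i+1},\ldots,u_n).
\end{equation}
By invariance of domain, $\Theta$ is a homeomorphism onto an open set. We put $U:=\Theta(\Omega)\cap\ker L$ and $\sigma:=\Theta^{-1}|_U$.

\begin{theorem}\label{abstract}
Let $M_i=M_i(u_{i+1},\ldots,u_n)$ for $i<n$. If $(c)$ holds and $QM\sigma$ has a compact set of zeros in $U$, then
\[
D_L(L-M,\Omega)=\degB(-JQM\sigma,U,0).
\]
\end{theorem}

\begin{proof}
Since $P\Theta=P$ and $QM^0=QM$, we have
\[
I-P-JQM^0-K(I-Q)M^0=G\circ\Theta,\qquad G:=I-P-JQM\Theta^{-1}.
\]
The zeros of $G$ are the zeros of $QM\sigma$ in $U$. Hence $\mathcal S_0$ is compact and Lemma~\ref{limit} applies.

The local degree of $\Theta$ at any $u^*\in\Omega$ is $1$. Indeed, by the triangular structure, the homotopy $(1-\lambda)(u-u^*)+\lambda(\Theta u-\Theta u^*)$ vanishes only at $u^*$. By Leray's multiplication theorem \cite{Ll}, the degree of $G\circ\Theta$ in $\Omega$ thus equals that of $G$ in $\Theta(\Omega)$. As $I-G$ takes values in $\ker L$, the latter is the Brouwer degree of $G|_U=-JQM\sigma$.
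\end{proof}

\begin{remark}
The abstract theorem of \cite[Section~2]{FZ} requires $M_i=M_i(u_{i+1})$ and the range condition $\mathrm{Im}\,L_i\cap M_i(\Omega_{i+1}\cap\ker L_{i+1})\subseteq\{0\}$ for $i<n$, where $\Omega_{i+1}$ is the projection of $\Omega$ on $X_{i+1}$. In that case, descending induction gives $\mathcal S_0=\{u\in\Omega\cap\ker L\colon QMu=0\}$, so our compactness hypotheses reduce to the ones made there.
$\hfill\lhd$
\end{remark}

\section{Periodic solutions to cyclic feedback systems: sufficient conditions}\label{s3}

We return to $(\mathscr{C}_\vartheta)$, taking the mean value for the projections and the identity for $J$. For $z\in X$ let
\[
\mu(z):=\mean[h(\cdot,z(\cdot))],\qquad \mu^{\#}(z):=\mean[h^{\#}(z(\cdot))].
\]
Then $\mathcal S_0=\{z\in\Sigma\cap\Omega\colon\mu(z)=0\}$.

\begin{lemma}\label{segment}
Let $\Omega\subseteq X$ be open and assume $(c)$. Let $W$ be the set of $z\in\Sigma\cap\Omega$ such that $0$ lies on the segment joining $\mu(z)$ and $\mu^{\#}(z)$. If $W$ is compact, then \eqref{formula} holds.
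\end{lemma}

\begin{proof}
By Lemma~\ref{limit} we can replace $M$ by $(g,\mu)$, and by a linear homotopy we can replace this by $(g,\mu^{\#})$. Let $\Omega_0$ be a bounded open neighborhood of $W$ with closure in $\Omega$. There is $\vartheta_0>0$ such that the system $x'=g(z)$, $y'=\vartheta h^{\#}(z)$ has no solution on $\partial\Omega_0$ for $0<\vartheta\le\vartheta_0$. Otherwise the Ascoli--Arzel\`a theorem would give a point of $W$ on $\partial\Omega_0$.

By Lemma~\ref{limit} again, the degree associated with $(g,\mu^{\#})$ in $\Omega_0$ equals that of the autonomous system with right-hand side $(g,\vartheta_0h^{\#})$. Since the zeros of $\hat g$ in $\Omega$ belong to $W$, Theorem~\ref{CMZ} gives the conclusion.
\end{proof}

\begin{theorem}\label{suff}
Let $\Omega\subseteq X$ be open. Assume $(c)$, that $\hat g^{-1}(0)\cap\Omega$ is compact, and that the frozen solutions in $\Omega$ are constant. Then \eqref{formula} holds. In particular, $(F)\Rightarrow(D)\Rightarrow(E)$.
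\end{theorem}

\begin{proof}
On constants $\mu=\mu^{\#}=h^{\#}$, so $W=\hat g^{-1}(0)\cap\Omega$ and Lemma~\ref{segment} applies. Now assume $(F)$ and let $(h,\Omega)$ be admissible. Any sequence of solutions in $\Omega$, with parameters in $\I$, has a convergent subsequence. Its limit is either a solution with $\vartheta>0$, or a frozen solution with $\mu=0$, that is, a zero of $\hat g$. In both cases it lies in $\Omega$, so $(c)$ holds.
\end{proof}

\begin{corollary}\label{examples}
Statements $(D)$ and $(E)$ hold in each of the following cases.
\begin{itemize}
\item[$(i)$] The equation $x'=g(x,y)$ reads $x_i'=g_i(x_i,\ldots,x_n)$, $i<n$, and each $g_i(\cdot,x_{i+1},\ldots,x_n)$ is a gradient.
\item[$(ii)$] Each $g(\cdot,y)$ has Lipschitz constant less than $2\pi/T$ in the Euclidean norm.
\end{itemize}
\end{corollary}

\begin{proof}
Periodic solutions of an autonomous gradient system are constant. Hence in case $(i)$ the components $x_n,x_{n-1},\ldots,x_1$ of a frozen solution are constant in turn. Case $(ii)$ follows from Yorke's theorem \cite{Yo}: the periods of nonconstant solutions of a $\Lambda$-Lipschitz autonomous system are at least $2\pi/\Lambda$.
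\end{proof}

Case $(i)$ contains Theorem~\ref{thFZ} and all scalar chains $x_i'=g_i(x_i,x_{i+1})$. We next allow arbitrary frozen solutions. We call $\Omega$ \textit{invariant} if it is preserved by time translations, as is any ball centered at a constant.

\begin{theorem}\label{scalar}
Let $\Omega\subseteq X$ be open and invariant. Assume $(c)$ and that $\mathcal S_0$ is compact. If $m=1$, then \eqref{formula} holds for every continuous $g$. For each $m\ge2$ there is a smooth system satisfying these assumptions with $\Omega=X$, for which $\hat g$ has nonzero degree and $(\mathscr{C}_1)$ has no solution.
\end{theorem}

\begin{proof}
Let $m=1$ and $z\in W$. The mean value of the continuous function $\tau\mapsto\mu(z(\cdot+\tau))$ is $\mu^{\#}(z)$. Its range is therefore an interval containing $\mu(z)$ and $\mu^{\#}(z)$, and hence $0$. Thus $W$ is a closed subset of the compact set of translates of $\mathcal S_0$, and Lemma~\ref{segment} applies.

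For $m=2$ take $T=2\pi$, $x,y\in\mathbb C$, and
\[
x'=ix+y(x+1),\qquad y'=\vartheta\bigl((\bar x+1)e^{it}-y\bigr).
\]
The only zero of $\hat g=(ix+y(x+1),-y)$ is the origin, and it is nondegenerate. We have $(xe^{-it})'=y(x+1)e^{-it}$. On $\mathcal S_0$ the mean of this identity gives $|y|^2=0$; then $x=x(0)e^{it}$, and $\mu=0$ forces $x=0$. So $\mathcal S_0=\{0\}$. For $\vartheta>0$ the same identity gives
\[
\frac{d}{dt}\Bigl(\mathrm{Re}(xe^{-it})-\frac{|y|^2}{2\vartheta}\Bigr)=|y|^2 .
\]
A periodic solution would have $y\equiv0$, hence $x\equiv-1$, contradicting the first equation. So $\mathcal S_\vartheta=\emptyset$ for all $\vartheta>0$. For $m>2$ we add the equations $y_j'=-\vartheta y_j$.
\end{proof}

\begin{remark}
The system $x_1'=x_2$, $x_2'=-x_1+y$, $y'=\vartheta(\cos t-y)$ has no $2\pi$-periodic solution for $\vartheta>0$, since $y$ would be a nonzero first harmonic. Yet $\hat g$ is a linear isomorphism. Thus the constant in Corollary~\ref{examples}$(ii)$ is sharp, and in Theorem~\ref{scalar} the compactness of $\mathcal S_0$ cannot be replaced by that of $\hat g^{-1}(0)\cap\Omega$.
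$\hfill\lhd$
\end{remark}

\section{Periodic solutions to cyclic feedback systems: necessary conditions}\label{s4}

Given $h$, let $\mathcal S\subseteq X$ consist of the zeros of $\hat g$ and of the solutions of $(\mathscr{C}_\vartheta)$ for all $\vartheta\in\I$.

\begin{lemma}\label{clopen}
Let $A\subseteq\mathcal S$ be nonempty, bounded, and both open and closed in $\mathcal S$. Then there is $\Omega$ such that $(h,\Omega)$ is admissible and $\mathcal S\cap\Omega=A$.
\end{lemma}

\begin{proof}
Take $\Omega=\{z\colon \mathrm{dist}(z,A)<\min\{1,\mathrm{dist}(z,\mathcal S\setminus A)\}\}$.
\end{proof}

We shall also use the identity
\begin{equation}\label{theta}
y(t)-y(0)=\vartheta\int_0^th(\tau,z(\tau))\,d\tau .
\end{equation}
It shows that, near a solution with nonconstant $y$, the parameter $\vartheta$ is a continuous function of the solution.

Our first result concerns $(D)$ and requires no structure on $g$, but only a controllability condition along one orbit.

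\begin{theorem}\label{control}
Let $g$ be of class $\C^2$ and let $z_0$ be a nonconstant frozen solution. Suppose that $\psi=0$ is the only $T$-periodic solution of
\begin{equation}\label{hautus}
\psi'=-g_x(z_0(t))^{\top}\psi,\qquad g_y(z_0(t))^{\top}\psi=0.
\end{equation}
Then $(D)$ fails.
\end{theorem}

\begin{proof}
Let $\mathcal L(\xi,\eta):=(\xi'-g_x(z_0)\xi-g_y(z_0)\eta,\,\eta')$, from $\C^1_T$ to $\C^0_T$. Let $v_1,\ldots,v_k$ be a basis of its kernel. Let $(\psi_j,\chi_j)$, $j=1,\ldots,k$, be a basis of the kernel of its adjoint, and let $\Pi$ be the $L^2$-orthogonal projection onto the latter. Since $\chi_j'=-g_y(z_0)^\top\psi_j$, the hypothesis says that the $\chi_j$ are linearly independent. The vectors $v_j(t)$ are independent for each $t$, so there is a continuous periodic matrix $C(t)$ with $Cv_j=\chi_j$.

Choose $z_1=(x_1,y_1)\in\C^1_T$ with $\mathcal Lz_1=(0,y_1')$ and $y_1'\not\equiv0$. This is possible because the existence of $x_1$ imposes only finitely many linear conditions on $y_1$. Define
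\[
h(t,z):=\delta y_1'(t)+C(t)(z-z_0(t)).
\]
For $\vartheta>0$, the substitution $z=z_0+\vartheta(\delta z_1+v)$ turns $(\mathscr{C}_\vartheta)$ into $\mathcal Lv=\vartheta\mathcal N(\delta z_1+v,\vartheta)$, where
\[
\mathcal N(w,\vartheta):=\Bigl(\int_0^1(1-\tau)g''(z_0+\tau\vartheta w)(w,w)\,d\tau,\ Cw\Bigr).
\]
This is equivalent to
\[
\mathcal Lv-(\Pi+\vartheta(I-\Pi))\mathcal N(\delta z_1+v,\vartheta)=0 .
\]
The left-hand side and its $v$-derivative are continuous up to $\vartheta=0$. At $(v,\delta,\vartheta)=0$ the derivative is $v\mapsto\mathcal Lv-\Pi(0,Cv)$, which is invertible because the Gram matrix of the $\chi_j$ is.

Fix a small $\delta>0$. The implicit function theorem gives nondegenerate solutions $z^\vartheta$, $0<\vartheta\le\vartheta_0$, which depend continuously on $\vartheta$ and tend to $z_0$ as $\vartheta\to0$. Their $y$-components have derivative $\vartheta\delta y_1'+O(\vartheta^2)$, so they are nonconstant if $\vartheta_0$ is small. Replace $h$ by $\vartheta_0h$ and let $A$ be this branch. It is open in $\mathcal S$ by \eqref{theta} and nondegeneracy. It is closed in $\mathcal S$ because $z_0$ is nonconstant and $h(t,z_0(t))\not\equiv0$. For the set $\Omega$ of Lemma~\ref{clopen}, the two sides of \eqref{formula} are $\pm1$ and $0$.
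\end{proof}

The rest of the section is devoted to the following result, which completes the proof of Theorem~\ref{main}.

\begin{theorem}\label{nec}
Let $g$ be of feedback type, with a nonconstant frozen solution. Then there is an admissible pair $(h,\Omega)$, with $h$ continuous, such that $\degB(\hat g,\Omega\cap\R^{mn},0)=\pm1$ and $(\mathscr{C}_1)$ has no solution in $\overline\Omega$.
\end{theorem}

We shall construct a neighborhood of an equilibrium from which exactly one arc of solutions comes out. This arc will stay below $\vartheta=1$ and return to $\vartheta=0$ at the given frozen solution.

We begin with the usual reduction of \eqref{fb} to a higher order equation. Put $\Psi_1:=x_1$ and $\Psi_{i+1}:=\sum_{l\le i}(\partial_{x_l}\Psi_i)g_l$. By induction, $\Psi_i$ depends only on $x_1,\ldots,x_i$ and is a diffeomorphism in $x_i$. Hence $\Psi=(\Psi_1,\ldots,\Psi_n)$ is a diffeomorphism of $\R^{mn}$. A function $z$ satisfies \eqref{fb} if and only if
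\[
\Psi(z)=ju:=(u,u',\ldots,u^{(n-1)}),\quad\text{where } u=x_1 .
\]
Let $Y$ be the last component of $\Psi^{-1}$, and write $h$ for $h\circ\Psi^{-1}$. Then $(\mathscr{C}_\vartheta)$ becomes
\begin{equation}\label{eqY}
(Y(ju))'=\vartheta h(t,ju),
\end{equation}
and $\mathcal S$ becomes a subset of $\C^{n-1}_T$. We write points of $\R^{mn}$ as $\zeta=(\zeta_0,\ldots,\zeta_{n-1})$; the matrix $\Gamma:=\partial Y/\partial\zeta_{n-1}$ is everywhere invertible. The zeros of $\hat g$ correspond to the constants $u$ with $h^{\#}(u,0,\ldots,0)=0$. Since $g$ is a submersion, nondegenerate zeros correspond to nondegenerate zeros.

Let $u^*$ be the nonconstant frozen solution, which is smooth. A superscript $1$ denotes the first coordinate in $\R^m$; we let $e$ be the first basis vector and $E:=I-ee^\top$. After rescaling time and translating $u$, we may assume that $T=2\pi$ and $(u^*)^1>0$. After subtracting $Y(0)$ from $Y$ and multiplying \eqref{eqY} by $\Gamma(0)^{-1}$, we may also assume that $Y(0)=0$ and that the linearization of $(Y(ju))'$ at $0$ is
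\[
\D:=Dq(D),
\]
with $q$ a monic real matrix polynomial of degree $n-1$.

Set $N\zeta:=(\zeta_1,\ldots,\zeta_{n-1})$ and $Nu:=N(ju)$. If $\D u=0$, then $Nu$ solves an autonomous linear system, whose flow is a circle action on the subspace of $T$-periodic points. Averaging an inner product over this action, we fix a Euclidean norm $|\cdot|_*$ such that $|Nu(t)|_*$ is constant for every periodic $u$ with $\D u=0$.

The first lemma provides a model near the equilibrium.

\begin{lemma}\label{model}
There exist a smooth $T$-periodic function $k(t,\zeta)$ and a number $\ell\ge2$ such that the problem
\begin{equation}\label{eqmodel}
\D u=\vartheta k(t,ju),\qquad \mean[k(\cdot,ju)]=0,\qquad\vartheta\in[0,1],
\end{equation}
has the following properties.
\begin{itemize}
\item[$(i)$] The function $k$ is independent of $t$ where $|N\zeta|_*\ge2$. The map $k^{\#}(\cdot,0,\ldots,0)$ vanishes only at $0$, and this zero is nondegenerate.
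\item[$(ii)$] The solutions with $\vartheta=0$ and $|Nu|_*\le4$ satisfy $\|u\|_\infty\le\ell$.
\item[$(iii)$] The solutions with $\vartheta>0$ satisfy $\vartheta<1$ and $|Nu|_*<1$. Those with $\|u\|_\infty>\ell$ lie on a ray of solutions $\vartheta=1/2$, $u=se+\hat\xi$, $s\ge1$, where $\|\hat\xi\|_\infty\le1/2$ and $\mean[\hat\xi^1]=0$.
\item[$(iv)$] Along the ray, the linearization of $\D u-\vartheta k(t,ju)$ with respect to $(u,\vartheta)$ is a fixed surjective operator $(\xi,\tau)\mapsto\mathcal A\xi-\tau w$ from $\C^n_T\times\R$ to $\C^0_T$. Here
\[
\mathcal A=a^{-n}\mathcal P_0(aD),\qquad \mean[a^{n-1}w^1]>0,
\]
where $a$ is a smooth positive periodic function, and $\mathcal P_0$ is a monic real matrix polynomial of degree $n$ such that $\mathcal P_0(0)$ is a positive multiple of $E$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Pi$ be the $L^2$-orthogonal projection onto the kernel of the adjoint of $\D$, and let $\Pi_r:=\Pi+r(I-\Pi)$. For $r>0$, the equation $\D u+rf=0$ is equivalent to $\D u+\Pi_rf=0$. The kernels of $\D$ and of its adjoint contain the constants, and they consist of trigonometric polynomials of degree less than some integer $\nu$.

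\step{Step~1. The operator $\mathcal A$.}
Choose a real matrix $R$ such that $ilR+E$ induces an isomorphism from the kernel to the cokernel of $q(il)$ for each integer $l$ with $0<|l|<\nu$. Such a matrix exists, since each condition is the nonvanishing of a nonzero polynomial in the entries of $R$. Looking at Fourier coefficients, we see that the kernel of $\D+\Pi(RD+E)$ is $\R e$.

For small $\eta,\varepsilon>0$ put
\[
c(t):=\eta\cos\nu t,\qquad a:=1+\varepsilon c,\qquad \mathcal P_0(\lambda):=\lambda q(\lambda)+\varepsilon(\lambda R+E).
\]
Then
\[
\mathcal A:=a^{-n}\mathcal P_0(aD)=\D+\varepsilon\mathcal H_\varepsilon,\qquad \mathcal H_\varepsilon=RD+E+\mathcal B_\varepsilon,
\]
where $\mathcal B_\varepsilon$ has order at most $n-1$. Its coefficients are $O(\eta)$, smooth up to $\varepsilon=0$, and $T/\nu$-periodic. On constants it acts as $(a^{-n}-1)E$. Therefore
\begin{equation}\label{meanB}
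\mean[\mathcal B_\varepsilon u]=\mean[a^{-n}-1]\,E\,\mean[u]\quad\text{for } u\in\ker\D .
\end{equation}
Since the first row of $\mathcal P_0(0)$ vanishes, we also have
\begin{equation}\label{coker}
\mean[a^{n-1}(\mathcal A\xi)^1]=0\quad\text{for all }\xi\in\C^n_T.
\end{equation}

Let $H:=\{\xi\in\C^n_T\colon\mean[\xi^1]=0\}$. The Fredholm operator $\D+\Pi(RD+E)$ is bounded below on $H$. Hence, for small $\eta$, $\varepsilon$, $r$ and every continuous periodic function $\varphi$ with values in $[0,1]$,
\begin{equation}\label{below}
\|\xi\|_{\C^n}\le C\,\|\D\xi+\Pi_r(RD+E+\varphi\mathcal B_\varepsilon)\xi\|_\infty,\quad\xi\in H,
\end{equation}
with a uniform constant $C$. In particular $\ker\mathcal A=\R e$.

\step{Step~2. A linear problem.}
We look for $(\xi,\beta)\in H\times\R$ such that
\begin{equation}\label{lin}
\D\xi+2\vartheta\varepsilon\mathcal H_\varepsilon\xi=\vartheta(c-\varepsilon\beta)e .
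\end{equation}
Let $\xi_*$ be the solution of $\D\xi_*=ce$ of pure frequency $\nu$, and put $\xi=\vartheta\xi_*+\omega$. For $\vartheta\varepsilon>0$, equation \eqref{lin} is equivalent to
\begin{equation}\label{lin2}
\D\omega+\Pi_{\vartheta\varepsilon}\bigl(2\mathcal H_\varepsilon(\vartheta\xi_*+\omega)+\beta e\bigr)=0 .
\end{equation}
The map $(\omega,\beta)\mapsto\D\omega+\Pi(2(RD+E)\omega+\beta e)$ is an isomorphism from $H\times\R$ to $\C^0_T$. Fix $\eta$ small. Then \eqref{lin2} has a unique solution, smooth in $(\vartheta,\varepsilon)$ for $\vartheta\in[0,1]$ and $\varepsilon\ge0$ small, and it vanishes for $\vartheta=0$.

For $\varepsilon=0$ we have $\omega\in\ker\D$. Taking the mean of the first component and using \eqref{meanB}, we get $\beta=-2\vartheta\,\mean[(\mathcal H_0\xi_*)^1]$. On the other hand, differentiating \eqref{coker} at $\varepsilon=0$, with $\xi=\xi_*$, gives $\mean[(\mathcal H_0\xi_*)^1]=-(n-1)\mean[c^2]$. Thus $\beta=(n-1)\eta^2\vartheta$ for $\varepsilon=0$. We can therefore fix a small $\varepsilon>0$ for which the solution $(\xi_\vartheta,\beta(\vartheta))$ satisfies
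\[
\beta(0)=0,\qquad\beta'>0\ \text{ on }[0,1].
\]

\step{Step~3. The function $k$.}
Let $b$ be a smooth odd function with $b'(0)>0$, $0<b(s)\le\beta(1/2)$ for $s>0$, and $b(s)=\beta(1/2)$ for $s\ge1/2$. Let $\varphi$ be a smooth function with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,+\infty\mathclose{[}$. For small $\gamma>0$ define
\[
k(t,ju):=-2\varepsilon(Ru'+Eu)+\varphi(|Nu|_*)\bigl(\gamma ce-2\varepsilon\mathcal B_\varepsilon u\bigr)-\gamma\varepsilon b(u^1)e .
\]
On constants, $k^{\#}=-2\varepsilon\,\mean[a^{-n}]Eu-\gamma\varepsilon b(u^1)e$, and $(i)$ follows.

If $\vartheta=0$, then $u\in\ker\D$ and $\varphi(|Nu|_*)$ is constant. By \eqref{meanB}, the mean condition in \eqref{eqmodel} gives $E\,\mean[u]=0$ and $\mean[b(u^1)]=0$. So each component of $u$ vanishes somewhere, and $(ii)$ holds for $\ell$ large.

If $\vartheta>0$, write $u=se+\xi$ with $\xi\in H$. By \eqref{below} with $r=2\vartheta\varepsilon$, we have $\|\xi\|_{\C^n}=O(\gamma)$, uniformly in $s$ and $\vartheta$. For small $\gamma$, therefore, $|Nu|_*<1$ and $\|\xi\|_\infty\le1/2$. Then $\xi/\gamma$ solves \eqref{lin} with $\beta$ replaced by the function $b(u^1(t))=b(s)+O(\gamma)$. The uniform invertibility in \eqref{lin2} yields
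\[
b(s)=\beta(\vartheta)+O(\gamma).
\]
For small $\gamma$ this forces $\vartheta<1$ and $s>-1/2$. Hence $\|u\|_\infty>\ell$ implies $s>1$. For $s\ge1$ we have $b(u^1)\equiv\beta(1/2)$, so that $\vartheta=1/2$ and $\xi=\hat\xi:=\gamma\xi_{1/2}$. Conversely, these functions are solutions. This proves $(iii)$.

Along the ray the linearization is $\mathcal A\xi-\tau w$, where $w=k(\cdot,ju)$ does not depend on $s$. Differentiating \eqref{lin} at $\vartheta=1/2$ gives
\[
\mathcal A\,\partial_\vartheta\xi_\vartheta=\frac w\gamma-\frac\varepsilon2\beta'(1/2)e .
\]
By \eqref{coker}, $\mean[a^{n-1}w^1]>0$ and so $w\notin\mathrm{Im}\,\mathcal A$. Since $\mathrm{Im}\,\mathcal A$ has codimension one, $(iv)$ follows.
\end{proof}

The second lemma will prevent bifurcation from the arc.

\begin{lemma}\label{gain}
Let $\mathcal P$ be a monic real matrix polynomial of degree $n\ge2$, such that $\mathcal P(0)e=0$ and $\lambda^{-1}\det\mathcal P(\lambda)$ has no zero on the imaginary axis. Let $\alpha$ span $\ker\mathcal P(0)^\top$. Let $f\in\C^0_T$ and let $a>0$ be smooth and periodic, with $\mean[a^{n-1}\langle\alpha,f\rangle]>0$. Consider, for $(\omega,\tau)\in\C^n_T\times\R$, the equation
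\begin{equation}\label{eqgain}
\mathcal P(aD)\omega=(\tau-\theta_1\omega^1)\,a^nf .
\end{equation}
If $\theta_1=0$, its solutions form a one-dimensional space. The same is true for any $\theta_1\in\R$ if $a$ is replaced by $\kappa a$ with $\kappa>0$ small, uniformly for $(f,\theta_1)$ in compact sets of such data.
\end{lemma}

\begin{proof}
Put $\psi:=\tau-\theta_1\omega^1$. Multiplying \eqref{eqgain} by $\alpha/a$ and integrating, we obtain
\begin{equation}\label{orth}
\mean[\psi\,a^{n-1}\langle\alpha,f\rangle]=0 .
\end{equation}
The rational matrix $\lambda\mathcal P(\lambda)^{-1}$ vanishes at infinity and has no pole on the imaginary axis. On that axis it is therefore the Fourier transform of an integrable kernel. In the time variable $\int dt/a$, the derivative of $\omega$ is the convolution of this kernel with the right-hand side of \eqref{eqgain}. Hence
\begin{equation}\label{conv}
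\|a\omega'\|_\infty\le C\|\psi\|_\infty\|a^nf\|_\infty,
\end{equation}
with $C$ depending only on $\mathcal P$.

If $\theta_1=0$, then $\psi$ is constant. In general, after replacing $a$ by $\kappa a$, we have $\|\psi'\|_\infty\le C'\kappa^{n-1}\|\psi\|_\infty$, so the oscillation of $\psi$ is an arbitrarily small fraction of its norm. In both cases \eqref{orth} gives $\psi=0$. By \eqref{conv}, $\omega$ is then a constant in $\ker\mathcal P(0)=\R e$, and $\tau=\theta_1\omega^1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nec}]
We call a smooth curve $(u_s,\theta(s))$ of solutions of \eqref{eqY}, with $\theta>0$, a \textit{regular arc} if the following hold: $v_s:=\partial_su_s$ satisfies $v_s^1>0$; the function $w_s:=h(\cdot,ju_s)$ does not vanish identically; $h$ is $\C^1$ near the curve; and the linearization of \eqref{eqY} with respect to $(u,\vartheta)$ is surjective along it. By \eqref{theta} and the equation, a solution that is $\C^{n-1}$-close to $u_s$ has parameter close to $\theta(s)$ and is $\C^n$-close to $u_s$. Hence, by the implicit function theorem, near an interior point of a regular arc the set $\mathcal S$ contains only points of the arc.

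We split the construction into five steps.

\step{Step~1. Preliminary choices.}
Take $k,\ell,a,\mathcal P_0,w$ from Lemma~\ref{model}. Let $\mathscr U$ be an open ball of surjective operators centered at the operator in $(iv)$. Write $\mathcal P_0(\lambda)=\tilde{\mathcal P}(\lambda)\,\mathrm{diag}(\lambda,1,\ldots,1)$ and put
\[
\mathcal P(\lambda):=\tilde{\mathcal P}(\lambda+\lambda_0)\,\mathrm{diag}(\lambda,1,\ldots,1).
\]
For small $\lambda_0>0$ this polynomial satisfies the hypotheses of Lemma~\ref{gain}, with $\alpha$ close to $e$. We fix $\lambda_0$ so small that $\mean[a^{n-1}\langle\alpha,w\rangle]>0$ and that $(\xi,\tau)\mapsto a^{-n}\mathcal P(aD)\xi-\tau w$ belongs to $\mathscr U$.

Rescaling $u$, we may replace $Y$ by $\delta^{-1}Y(\delta\,\cdot)$ and $u^*$ by $u^*/\delta$, and we keep the same names. As $\delta\to0$, the map $Y$ tends to its linear part in $\C^\infty$ on bounded sets, and $\min(u^*)^1\to+\infty$.

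\step{Step~2. A neighborhood of the equilibrium.}
Put $\rho(u):=\max_t|Nu(t)|_*$ and
\begin{gather*}
B_r:=\{u\in\C^{n-1}_T\colon\|u\|_\infty\le\ell+3,\ \rho(u)\le r\},\\
O:=\{\zeta\colon|\zeta_0|<\ell+1,\ 2<|N\zeta|_*<5\}.
\end{gather*}
Consider \eqref{eqY} with right-hand side $h_0:=k+p$, where $p=p(\zeta)$ belongs to the separable Banach space of $\C^2$ functions vanishing outside $O$. By the implicit function theorem, for small $\delta$ the part $1\le s\le\ell+7$ of the ray continues to a regular arc $(u_s,\theta(s))$ with $\mean[u_s^1]=s$. This arc is independent of $p$, is locally unique, and tends to the ray in $\C^\infty$ as $\delta\to0$.

By the Ascoli--Arzel\`a theorem, if $\delta$ and $\|p\|_\infty$ are small, then every solution $(u,\vartheta)\in B_4\times\I$ is close in $\C^n_T\times\R$ to a solution of \eqref{eqmodel} in $B_4$. From Lemma~\ref{model} we deduce that, for these solutions:
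\begin{itemize}
\item $\vartheta<1$;
\item if $\|u\|_\infty=\ell+3$, then $u=u_s$ with $\ell+2<s<\ell+4$;
\item if $\rho(u)\ge3$, then $ju(t)\in O$ for all $t$.
\end{itemize}

In $O$ the equation is autonomous. We claim that $p$ can be chosen arbitrarily small so that, up to time translations, only countably many solutions with $\vartheta>0$ have $ju$ in $O$. Such a solution has minimal period $T/l$ for some integer $l\ge1$. By uniqueness for the Cauchy problem, it belongs to the open set $U_l\subseteq\C^n_{T/l}$ of those $u$ for which $ju$ embeds $\R/(T/l)\mathbb Z$ in $O$. The map
\[
(u,\vartheta,p)\mapsto(Y(ju))'-\vartheta(k+p)(ju)\in\C^0_{T/l},\qquad u\in U_l,\ \vartheta>0,
\]
is of class $\C^2$, and Fredholm of index one in $(u,\vartheta)$. Its $p$-derivative has dense range because $ju$ is injective, so its full derivative is onto. By Theorem~\ref{SS}, for a residual set of $p$ and all $l$, its zeros $(u,\vartheta)$ form a separable one-dimensional manifold. The translates of a zero form a circle, which is a component of this manifold. The claim follows.

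Fix such a $p$, and choose $r\in\mathopen{]}3,4\mathclose{[}$ different from the countably many corresponding values of $\rho$. Then every solution on $\partial B_r$ with $\vartheta\in\I$ is some $u_s$ with $\ell+2<s<\ell+4$.

\step{Step~3. Extension of the curve.}
Put $s_0:=\ell+6$ and $s^*:=\ell+7$. Using a fixed cut-off function, modify $\theta$ for $s>\ell+5$ so that $\theta=1/2$ near $s_0$. From now on we \textit{define}
\[
w_s:=\frac{(Y(ju_s))'}{\theta(s)},\qquad\Gamma_s:=\Gamma(ju_s),\qquad f_s:=V_s^{-1}\Gamma_s^{-1}w_s,
\]
where $V_s(t)$ is the identity matrix with its first column replaced by $v_s(t)$. For $s\le s_0$, as $\delta\to0$, we have $\theta\to1/2$, $V_s\to I$, $\Gamma_s\to I$ and $w_s\to w$, with all derivatives. So $\mean[a^{n-1}\langle\alpha,f_{s_0}\rangle]>0$ for small $\delta$, and there is $t_0$ with $\langle\alpha,f_{s_0}(t_0)\rangle>0$.

For small $\delta$ we also have $(u^*)^1>u^1_{s_0}$. We can thus redefine $u_s$ and $\theta$ smoothly on $[s_0,s^*]$, without changing them near $s_0$, so that
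\[
v_s^1>0,\qquad u_{s^*}=u^*,\qquad 0<\theta\le\tfrac12\ \text{ on }[s_0,s^*\mathclose{[},\qquad\theta(s^*)=0,\qquad\theta'(s^*)<0 .
\]
Since $Y(ju^*)$ is constant, $w_s$ is smooth up to $s=s^*$. We may also require that
\begin{equation}\label{pos}
\langle\alpha,f_s(t_0)\rangle>0\quad\text{for all } s\in[s_0,s^*].
\end{equation}
To see this, let $\chi(s)\ge0$ be smooth, equal to $0$ near $s_0$, and equal to $1$ wherever \eqref{pos} fails. Let $\varpi(t)$ be a smooth scalar periodic function with $\varpi^{(l)}(t_0)=0$ for $0\le l<n$ and $\varpi^{(n)}(t_0)=\Lambda$. Add to $u_s$ the term
\[
\theta(s)\chi(s)\varpi(t)\,V_s(t_0)\alpha .
\]
This changes neither $ju_s(t_0)$, nor $V_s(t_0)$, nor $u_{s^*}$, and it adds $\chi(s)\Lambda\alpha$ to $f_s(t_0)$. We choose first $\Lambda$ large, to get \eqref{pos}, and then $\|\varpi\|_\infty$ small, to preserve $v_s^1>0$. In particular, $w_s\not\equiv0$ for all $s\le s^*$.

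By \eqref{pos}, a smooth positive periodic function $a_*$ sufficiently concentrated at $t_0$ satisfies $\mean[a_*^{n-1}\langle\alpha,f_s\rangle]>0$ on $[s_0,s^*]$. Choose $\kappa$ from Lemma~\ref{gain} for this weight and the data $(f_s,\theta'(s))$, $s\in[s_0,s^*]$. Define $a_s:=a$ for $s\le s_0$. Let $a_s^{n-1}$ pass smoothly, by convex combinations, from $a^{n-1}$ to $(\kappa a_*)^{n-1}$ on a short interval to the right of $s_0$, on which $\theta'=0$ and $\mean[a^{n-1}\langle\alpha,f_s\rangle]>0$. Afterwards put $a_s:=\kappa a_*$. Then the conclusion of Lemma~\ref{gain} holds for $(a_s,f_s,\theta'(s))$, for every $s\in[s_0,s^*]$.

\step{Step~4. Definition of $h$.}
Let $\D_s$ be the linearization of $(Y(ju))'$ at $u_s$, and let
\[
\mathcal A_s:=\Gamma_sV_s\,a_s^{-n}\,\mathcal P(a_sD)\,V_s^{-1}.
\]
Both operators have leading coefficient $\Gamma_s$. So for $s<s^*$ there are smooth matrices $C_s(t)$ with $(\D_s-\mathcal A_s)\xi=\theta(s)C_s\,j\xi$.

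If $u^1_{\ell+4}(t)\le\zeta_0^1<(u^*)^1(t)$, let $s=s(t,\zeta)$ be determined by $u_s^1(t)=\zeta_0^1$, and set
\[
h_1(t,\zeta):=w_s(t)+\frac{\theta(s)\,\Xi}{\sqrt{\theta(s)^2+|\Xi|^2}},\qquad\Xi:=C_s(t)(\zeta-ju_s(t)).
\]
The second term is bounded by $\theta(s)$. Hence $h_1$ extends continuously to $\zeta_0^1\ge(u^*)^1(t)$ with the value $w_{s^*}(t)$.

The curve solves \eqref{eqY} with right-hand side $h_1$, and along it
\[
\partial_\zeta h_1\,j\xi=C_s\,j\xi+(\partial_sw_s-C_s\,jv_s)\,\xi^1/v_s^1 .
\]
Since $\mathcal A_sv_s=0$ and $\D_sv_s=\theta'w_s+\theta\,\partial_sw_s$, the linearization of the equation is
\begin{equation}\label{linarc}
(\xi,\tau)\mapsto\mathcal A_s\xi-\bigl(\tau-\theta'(s)\,\xi^1/v_s^1\bigr)w_s .
\end{equation}
The substitution $\xi=V_s\omega$ identifies its kernel with the solutions of \eqref{eqgain} for the data $(a_s,f_s,\theta'(s))$. For $s_0\le s<s^*$ this kernel is one-dimensional, so \eqref{linarc}, which has index one, is surjective. For $\ell+4\le s\le s_0$ and $\delta$ small, \eqref{linarc} belongs to $\mathscr U$.

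Finally, put $h:=h_0$ where $\zeta_0^1\le u^1_{\ell+4}(t)$ and $h:=h_1$ where $\zeta_0^1\ge u^1_{\ell+5}(t)$. In between, take a convex combination of the two, with a smooth cut-off function of $s(t,\zeta)$ as coefficient. For $\ell+4\le s\le\ell+5$, both $h_0$ and $h_1$ equal $w_s$ on the curve. The linearization there is thus a convex combination of two elements of $\mathscr U$. We conclude that $h$ is continuous and that $(u_s,\theta(s))$, $1\le s<s^*$, is a regular arc for $h$, with $\theta<1$.

\step{Step~5. Conclusion.}
We have $h=h_0$ where $|\zeta_0|\le\ell+3$, so the conclusions of Step~2 hold for $h$. Define the bounded set
\[
A:=(\mathcal S\cap B_r)\cup\{u_s\colon\ell+2\le s<s^*\}.
\]
The only zero of $\hat g$ in $A$ is $u=0$, which is nondegenerate and interior to $B_r$. Every point of $A$ is interior to $B_r$ or is an interior point of the regular arc. Hence $A$ is open in $\mathcal S$.

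The only limit point of the arc outside $A$ is $u^*$. It does not belong to $\mathcal S$: it is nonconstant, and $(Y(ju^*))'=0$ while $h(\cdot,ju^*)=w_{s^*}\not\equiv0$. Hence $A$ is closed in $\mathcal S$. No element of $A$ is a solution for $\vartheta=1$, and Lemma~\ref{clopen} provides the required set $\Omega$.
\end{proof}

\section{Periodic solutions to time-dependent cyclic feedback systems}\label{s5}

When $g$ depends on $t$, frozen solutions are typically nonconstant, and $h$ has to be averaged along them. For a nonresonant linear equation in $x$, this idea was used by Bisconti and Spadini \cite{BS}. We keep the symbols $\Sigma$, $\mu$ and $(c)$, with their obvious meaning.

Consider first the system
\[
x_i'=g_i(t,x_{i+1},\ldots,x_n),\quad i<n,\qquad x_n'=\vartheta h(t,x_1,\ldots,x_n),
\]
with arbitrary $L^1$-Carath\'eodory functions and $x_i\in\R^m$. For $c\in\R^{mn}$, define $\sigma(c)$ as in \eqref{rec}: $\sigma_n=c_n$, and $\sigma_i$ is the primitive with mean value $c_i$ of the zero-mean part of $g_i(\cdot,\sigma_{i+1},\ldots,\sigma_n)$. Let $G(c)$ be the mean value of $(g_1,\ldots,g_{n-1},h)$ along $\sigma(c)$. Theorem~\ref{abstract} gives the following result, which applies to the systems of \cite{BF} with no further condition on the $g_i$.

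\begin{corollary}
Let $\Omega\subseteq X$ be open. If $(c)$ holds and $G$ has a compact set of zeros in $\sigma^{-1}(\Omega)$, then $D_L(L-M,\Omega)=(-1)^{mn}\degB(G,\sigma^{-1}(\Omega),0)$.
\end{corollary}

For scalar monotone systems, $g_i$ may depend on both $t$ and $x_i$. Consider
\begin{equation}\label{mono}
x_i'=g_i(t,x_i,x_{i+1}),\quad i<n,\qquad x_n'=\vartheta h(t,x_1,\ldots,x_n),
\end{equation}
with $x_i\in\R$. We assume that $g_i$ is continuous, $T$-periodic and locally Lipschitz in $x_i$, and that $\delta_ig_i$ is strictly increasing in $x_{i+1}$ for some $\delta_i\in\{-1,1\}$.

\begin{theorem}
For system \eqref{mono}, the map $z\mapsto z_1(0)$ is a homeomorphism of $\Sigma$ onto an open (possibly empty) subset of $\R$. Let $\sigma$ be its inverse and let $\Omega\subseteq X$ be open. If $(c)$ holds and $\mu\circ\sigma$ has a compact set of zeros in $\sigma^{-1}(\Omega)$, then
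\[
D_L(L-M,\Omega)=-\delta_1\cdots\delta_{n-1}\,\degB(\mu\circ\sigma,\sigma^{-1}(\Omega),0).
\]
\end{theorem}

\begin{proof}
\step{Step~1. Injectivity.}
We use the simplest case of the sign-counting argument of \cite{MPS}. Let $z\neq\tilde z$ belong to $\Sigma$, and let $i$ be the largest index with $z_i\not\equiv\tilde z_i$. By uniqueness for the Cauchy problem, $z_i-\tilde z_i$ never vanishes. If $i>1$, the derivative of $z_{i-1}-\tilde z_{i-1}$ then has the same strict sign at all the zeros of this function. By periodicity there are no such zeros. By induction, $z_1(0)\ne\tilde z_1(0)$.

\step{Step~2. A local degree.}
Let $z^*\in\Sigma$ and $c=z_1^*(0)$. Replace the last component of $M$ by the constant function $\pm(z_1(0)-c)$. By Step~1, $z^*$ is the only solution of the resulting coincidence equation. This remains true along the linear homotopy from $g_i$ to $(z_i^*)'(t)+\delta_i(x_{i+1}-z^*_{i+1}(t))$, which preserves our assumptions. The degree at $z^*$ is therefore that of the linear problem $\xi_i'=\delta_i\xi_{i+1}$, $\xi_n'=\pm\xi_1(0)$. By Theorem~\ref{abstract}, it equals $\mp\delta_1\cdots\delta_{n-1}$. Since it is nonzero, a solution near $z^*$ persists under small changes of $c$. Thus the image of $\Sigma$ is open and $\sigma$ is continuous.

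\step{Step~3. The formula.}
By Lemma~\ref{limit} we replace the last component of $M$ by $\mu$. By excision we restrict to the $z\in\Omega$ with $z_1(0)\in\sigma^{-1}(\Omega)$. Put $f:=\mu\circ\sigma$. Since $\mu(z)=f(z_1(0))$ on $\Sigma$, a linear homotopy replaces $\mu(z)$ by $f(z_1(0))$. After modifying $f$ on a compact subset of $\sigma^{-1}(\Omega)$, we may assume that it has finitely many zeros, all simple. By Step~2, a zero $c$ contributes $-\delta_1\cdots\delta_{n-1}\,\mathrm{sign}f'(c)$, and we sum these contributions.
\end{proof}

\section{Concluding remarks}\label{s6}

Some coupling between $x$ and $y$ is needed for the necessity of $(F)$. Let $x\in\mathbb C$, $g(x,y)=ix$ and $T=2\pi$, so that $(F)$ fails, and let $(h,\Omega)$ be admissible. Replace $g$ by $i(1+\varepsilon)x$ with $\varepsilon>0$ small. This changes neither side of \eqref{formula}. The new solutions have $x=0$ and hence solve the old system, so the pair remains admissible. Since the new field satisfies $(F)$, statement $(D)$ holds for $g$. Thus the hypothesis on \eqref{hautus} cannot be dropped from Theorem~\ref{control}.

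If the homotopy may also deform the first equation, then $(F)$ is necessary and sufficient for the degree formula for \textit{every} continuous $g$. Precisely, consider all continuous periodic homotopies
\[
x'=G(t,z,\vartheta),\qquad y'=\vartheta H(t,z,\vartheta),\qquad\text{with } G(t,z,0)=g(z),
\]
and define $\hat g$ by means of $H(\cdot,\cdot,0)$. Sufficiency is proved exactly as in Section~\ref{s3}. Conversely, given a nonconstant frozen solution $z_0=(x_0,y_0)$ and a unit vector $e\in\R^m$, take
\[
H=y_0+\vartheta e-y,\qquad
G=g(z)+\chi\Bigl(\frac{|z-z_0(t)|}{\vartheta}\Bigr)\bigl(x_0'(t)+x_0(t)-x-g(z)\bigr),
\]
where $\chi$ is continuous, equal to $1$ on $[0,2]$ and to $0$ on $[3,+\infty\mathclose{[}$. Every solution with $\vartheta>0$ has $y=y_0+\vartheta e$. The solutions $(x_0,y_0+\vartheta e)$ are nondegenerate and form an open and closed subset of $\mathcal S$. So \eqref{formula} fails, as in Theorem~\ref{control}.

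Two limitations should be noted. First, the proof of Theorem~\ref{nec} uses smoothness, and we do not know whether it extends to systems \eqref{fb} in which the $g_i$ are only continuous and homeomorphisms in their last variable. Second, in Section~\ref{s4} the frozen solution lies on $\partial\Omega$, as admissibility allows. We do not claim that $(F)$ is necessary if one considers only those pairs which satisfy the stronger hypothesis $(c)$.

\appendix
\section{Auxiliary results}

The first result is the degree formula for autonomous equations \cite[Theorem~1]{CMZ}; see also \cite{BM}.

\begin{theorem}\label{CMZ}
Let $f\colon\R^k\to\R^k$ be continuous, with Nemytskii operator $M_f$. Let $\Omega\subseteq\C^0_T$ be open and bounded, and suppose that $z'=f(z)$ has no solution on $\partial\Omega$. Then $D_L(L-M_f,\Omega)=(-1)^k\degB(f,\Omega\cap\R^k,0)$.
\end{theorem}

The second is the parametric form of the Sard--Smale theorem \cite{Sm}; see \cite[Chapter~5]{He}.

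\begin{theorem}\label{SS}
Let $E_1,E_2,E_3$ be separable Banach spaces, let $U\subseteq E_1$ be open, and let $\mathcal F\colon U\times E_2\to E_3$ be of class $\C^2$. Suppose that, at each zero of $\mathcal F$, the full derivative is onto and the derivative in the first variable is Fredholm of index one. Then, for $p$ in a residual subset of $E_2$, the zero set of $\mathcal F(\cdot,p)$ is empty or a one-dimensional manifold.
\end{theorem}

\end{document}
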